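\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Solution sets of equations in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over any finitely generated Coxeter group, the solutions of a system of equations and inequations are represented by an EDT0L language of reduced words. We construct this language in polynomial space, and decide within the same bound whether there are no solutions, finitely many or infinitely many. Recognisable constraints, parabolic constraints and comparisons in the weak order are allowed.
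\end{abstract}

\section{Introduction}

An \emph{equation} over a group $G$ is an expression $E=1$, where $E$ is a word in elements of $G$, variables and inverses of variables; the expression $E\ne1$ is an \emph{inequation}. A \emph{solution} of a finite system of these is an assignment of elements of $G$ to the variables that makes them all true. The \emph{Diophantine Problem} asks whether a solution exists. The \emph{Diophantine Search Problem}, in the terminology of \cite{CHR}, asks for a usable description of all the solutions. Since the work of Ciobanu, Diekert and Elder on free groups \cite{CDE}, such descriptions have usually been sought as EDT0L languages; see the survey \cite{CL}.

This article concerns Coxeter groups, for which both problems have been solved in several special cases. For right-angled groups, decidability comes from \cite{DM,DL} and the description of solutions from \cite{DJKT}. For hyperbolic groups the corresponding results are in \cite{DG} and \cite{CE}, for affine groups in \cite{Dahmani} and \cite{EL}, and for direct products of hyperbolic and affine groups in \cite{CHR} and \cite{Levine}. Haglund and Wise \cite{HW} proved that every finitely generated Coxeter group has a subgroup of finite index that embeds in a right-angled one. That is not enough, since equations cannot in general be transferred to subgroups, and no general transfer to finite extensions is available either (see \cite{CGL}). We know of no published solution of either problem for arbitrary Coxeter groups.

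In Theorem~\ref{thm:main} we solve the Diophantine Search Problem in every finitely generated Coxeter group $W$. The solutions are given as reduced words, the algorithm uses polynomial space, and it also decides whether the solution set is finite. The variables may be constrained to lie in any subset whose reduced words form a regular language. It follows that the existential theory of $W$ with its weak order is in PSPACE.

Our starting point is the method of Ciobanu, Holt and Rees \cite{CHR}. Instead of passing upwards from a subgroup of finite index, they embed the whole group in a product of wreath products, solve equations there coordinate by coordinate, and cut out the image by a recognisable constraint. We embed $W$ in a partially commutative analogue $A\rtimes Q$ of a wreath product, in which a finite group $Q$ permutes the generators of a right-angled Coxeter group $A$. Two difficulties arise. First, the coordinate equations are twisted by $Q$, and $A$ need not be a direct product. Theorem~\ref{thm:traces} deals with this, by alternately splitting direct factors and reducing to twisted word equations. Secondly, a finite automaton need not be able to recognise the reduced words of the image: in type $\widetilde A_2$ the image looks like the plane $x+y+z=0$ in $\Z^3$. In Section~\ref{sec:walls} we show that affine parabolic subgroups are the only obstruction, and we remove it by recoding the passages of a geodesic through them.

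Several other ideas are borrowed. Twisted equations were used for virtually free groups by Dahmani and Guirardel \cite{DG}, and we rely on the description of their solutions by Diekert and Elder \cite{DE}. Lemma~\ref{lem:slices} is modelled on the slices of Rips and Sela \cite{RS}. The device of working over an infinite alphabet in which only boundedly many letters need individual treatment comes from Diekert and Lohrey \cite{DL}, and treating a passage through an abelian subgroup as one letter is in the spirit of \cite{Dahmani}. The colouring of walls is a form of the theorem of Haglund and Wise, and our analysis of affine subsystems is close to Caprace's study of chains of roots and orbits of cubes \cite{Caprace}.

\section{Background and notation}\label{sec:background}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function. The reduced words over $S$ form a regular language (\cite{BH}, \cite[Section 4.8]{BB}). The \emph{weak order} is defined by $u\le uv$ when $\ell(uv)=\ell(u)+\ell(v)$.

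\begin{definition}
A subset $L$ of $W$ is \emph{geodesically regular} if some finite automaton accepts a reduced word exactly when that word represents an element of $L$. A \emph{regular constraint} on a variable $X$ is a condition $X\in L$ or $X\notin L$, specified by such an automaton, which may be nondeterministic.
\end{definition}

Finite subsets, standard parabolic subgroups and recognisable subsets (unions of cosets of a subgroup of finite index) are all geodesically regular.

\begin{definition}
\ \begin{itemize}
\item[(1)] A \emph{program} over a finite alphabet consists of a finite directed graph with initial and final vertices, a finite set of \emph{registers}, a list of output registers and, for each edge $e$ and register $c$, a word $h_e(c)$ in registers and letters.
\item[(2)] Along a path from an initial vertex, the registers start empty and are updated simultaneously at each edge $e$, with $c$ receiving the current value of $h_e(c)$. If the path ends at a final vertex, the tuple of words in the output registers is an \emph{output}.
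\item[(3)] A program that depends on some input data is \emph{small} if its number of registers is polynomial in the size of the data, and it can be printed using polynomial working space.
\end{itemize}
\end{definition}

The words $w_1\#\cdots\#w_k$, for $(w_1,\ldots,w_k)$ an output, are the images of one word under a rational set of endomorphisms of a free monoid. So they form an EDT0L language; see \cite{CDE,DE}. The graph of a small program may have exponential size.

\begin{lemma}\label{lem:programs}
The output sets of small programs are closed under the following operations.
\begin{itemize}
\item[(i)] Unions indexed by strings of polynomial length, when one polynomial space algorithm prints all the programs; and replacing the coordinates by given concatenations of coordinates and letters.
\item[(ii)] \emph{Substitution}: replacing specified letters in an output of one program by the coordinates of an output of another, whose coordinates are also retained.
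\item[(iii)] \emph{Filtering}: keeping the tuples for which given concatenations of coordinates and letters are accepted, or rejected, by given finite automata.
\item[(iv)] Applying to each coordinate a deterministic finite transducer from a fixed finite list, and discarding the tuples in which some coordinate is rejected.
\end{itemize}
Moreover, one can decide in polynomial space whether the output set of a small program is empty, finite or infinite.
\end{lemma}
\begin{proof}
For (i), take the disjoint union of the graphs, with shared registers, and append edges that form the required outputs. For (ii), run the second program and then the first, reading the specified letters as registers whose values no longer change. For (iii), record in the vertex the Boolean transition matrix of each register for each automaton. For (iv), record the partial map that each register induces on the states; for each register $c$ and state $q$, keep a register holding the word emitted on reading $c$ from $q$. Each construction uses polynomial space, since symbols of the old programs can be recomputed when needed.

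Emptiness is a reachability question. For finiteness, form an automaton with states $(v,c)$ and $(v,*)$, for vertices $v$ and registers $c$. For each edge $e$ from $v$ to $v'$, include the following transitions labelled $e$: one from $(v,*)$ to $(v',*)$, one from $(v,*)$ to $(v',c')$ for each occurrence of a letter in $h_e(c')$, and one from $(v,c)$ to $(v',c')$ for each occurrence of $c$ in $h_e(c')$. Start at $(v,*)$ with $v$ initial, and accept at $(v,c)$ with $v$ final and $c$ an output register. The number of accepting runs on a path is the total length of the output registers. So the output set is infinite exactly when this automaton has unbounded ambiguity.

Subdivide the transitions to remove parallel ones. By \cite{WS}, ambiguity is unbounded if and only if there are distinct states $q,q'$, each lying on an accepting run, and a word that labels paths $q\to q$, $q\to q'$ and $q'\to q'$. This is again a reachability question in a graph of exponential size.
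\end{proof}

\paragraph{Twisted equations.} Fix a finite group $Q$, and put $\Theta=Q\times\langle\iota\rangle$, where $\iota$ has order $2$. A \emph{$\Theta$-alphabet} is a set $\cA$ with an action of $\Theta$. The action extends to $\cA^*$ letter by letter, with the elements outside $Q$ also reversing the word. A \emph{twisted equation} equates two words in letters of $\cA$ and symbols $\theta X$, where $\theta\in\Theta$ and $X$ is a variable.

\begin{proposition}[Diekert and Elder]\label{prop:DE}
Given a finite $\Theta$-alphabet $\cA$ and a system of twisted equations, there is a small program whose outputs are exactly the solutions in $\cA^*$.
\end{proposition}
\begin{proof}
The main theorem of the first part of \cite{DE} constructs, in polynomial space, an alphabet $C\supseteq\cA$ of polynomial size, letters $c_i\in C$, and an automaton labelled by endomorphisms of $C^*$, such that the solutions are the tuples $(h(c_1),\ldots,h(c_k))$ with $h$ accepted. Use $C$ as the set of registers, with each letter of $\cA$ initialised to itself. (Letters fixed by $\iota$ can be avoided by coding each $a$ as $a^+a^-$, with $\iota(a^+)=(\iota a)^-$, and then filtering and decoding.)
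\end{proof}

\paragraph{Trace monoids.} Fix also a finite set $\Sigma$ of \emph{sorts}, with a symmetric irreflexive relation called \emph{independence}. Let $Q$ act on $\Sigma$ preserving this relation, and let $\iota$ act trivially. A \emph{sorted alphabet} is a $\Theta$-alphabet $\cA$ with an equivariant map to $\Sigma$; compare the resource alphabets of \cite{DJKT}. The \emph{trace monoid} $M(\cA)$ is the quotient of $\cA^*$ in which letters of independent sorts commute. It is cancellative, and $\Theta$ acts on it.

The \emph{content} of a trace is the set of sorts that occur in it. A set of sorts is \emph{connected} if it is connected in the graph that joins dependent sorts. The positions of a trace carry the partial order generated by putting $i<j$ when $i$ is to the left of $j$ and their sorts are dependent. The words that represent the trace correspond to the linear extensions of this order. We shall use Levi's lemma: $u_1\cdots u_k=v_1\cdots v_l$ if and only if there are traces $z_{ij}$ with
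\[ u_i=z_{i1}\cdots z_{il},\qquad v_j=z_{1j}\cdots z_{kj}, \]
such that $z_{ij}$ and $z_{i'j'}$ have independent contents whenever $i<i'$ and $j>j'$. For all of this see \cite{Traces}.

\paragraph{Roots and walls.} We use the standard representation of $W$ \cite[Chapter 5]{Humphreys}, with simple roots $\alpha_s$, form $B(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, root system $\Phi$ and positive roots $\Phi^+$. For $J\subseteq S$, the roots supported on $J$ form the root system $\Phi_J$ of $W_J=\langle J\rangle$, and each set $w\Phi^+\cap\Phi_J$ equals $u\Phi_J^+$ for some $u\in W_J$.

A \emph{wall} is a pair $\pm\alpha$ of roots, and we often name it by either root. Its sides are $H(\alpha)=\{w:\alpha\in w\Phi^+\}$ and $H(-\alpha)$. The subgroup $W_J$ meets both sides exactly when $\alpha\in\Phi_J$. Two walls \emph{cross} if each side of one meets each side of the other.

A \emph{vertex} is a set $x\subset\Phi$ that contains one root from each wall, differs from $o:=\Phi^+$ on finitely many walls, and satisfies $H(\alpha)\cap H(\beta)\neq\emptyset$ for all $\alpha,\beta\in x$. The vertices $wo$ are the \emph{chambers}, and $W$ permutes them freely. Two vertices that differ on just one wall are joined by an edge, and that wall is \emph{adjacent} to both.

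\begin{proposition}\label{prop:known}
\ \begin{itemize}
\item[(i)] Roots $\alpha,\beta$ cross if and only if $|B(\alpha,\beta)|<1$, and only finitely many such values occur. One of $H(\alpha),H(\beta)$ contains the other if and only if $B(\alpha,\beta)\ge1$.
\item[(ii)] The graph just defined is the $1$-skeleton of a locally finite CAT(0) cube complex whose hyperplanes are the walls. There is a bound $\kappa$ on the size of a set of pairwise crossing walls.
\item[(iii)] There are finitely many $W$-orbits of pairs of walls that cross or are adjacent to a common vertex.
\end{itemize}
\end{proposition}
\begin{proof}
For (i) see \cite{BH} or \cite[Sections 2.3 and 3.1]{Caprace}. Part (ii) is due to Niblo and Reeves \cite{NR}. The walls in (iii) are not separated by a third wall. By the strong parallel wall theorem \cite[Section 1.2]{Caprace}, they are therefore a bounded distance apart in the Davis complex, on which $W$ acts properly and cocompactly.
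\end{proof}

In particular, any three vertices have a median, and two crossing walls adjacent to a vertex span a square there. For vertices $x,y$ we call $I(x,y)=x\setminus y$ an \emph{interval}, and order it by $\alpha<\beta$ when $H(\alpha)\subsetneq H(\beta)$. Two distinct roots of an interval either cross or are comparable, so
\begin{equation}\label{eq:interval}
B(\alpha,\beta)>-1\qquad\text{for all }\alpha,\beta\in I(x,y).
\end{equation}
The geodesic edge paths from $x$ to $y$ correspond to the linear extensions of $I(x,y)$. We write $N(x)=I(o,x)$, so that $|N(wo)|=\ell(w)$.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $(W,S)$ be a Coxeter system with $S$ finite. There is a polynomial space algorithm which, given a system of equations and inequations over $W$ with regular constraints,
\begin{itemize}
\item[(i)] constructs a small program whose outputs are tuples of reduced words and represent exactly the solutions of the system;
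\item[(ii)] decides whether the system has no solutions, finitely many or infinitely many.
\end{itemize}
In particular, the solution set is represented by an EDT0L language of reduced words.
\end{theorem}

The group is fixed here, and is not part of the input. A solution may be represented by more than one output.

\begin{corollary}\label{cor:theory}
The existential theory of a finitely generated Coxeter group, with constants, regular constraints and the weak order, is in PSPACE.
\end{corollary}
\begin{proof}[Proof of corollary]
Run through the assignments of truth values to the atomic formulae that make the sentence true. For each atom $E\le E'$, introduce variables $X,Y$ with $X=E$ and $XY=E'$. Apply Theorem~\ref{thm:main}, and filter according to whether the concatenation of the outputs for $X$ and $Y$ is reduced. Then test for emptiness by Lemma~\ref{lem:programs}.
\end{proof}

The problem is PSPACE-complete for $C_2*C_2*C_2$, where the constraints encode the intersection problem for finite automata \cite{Kozen}. Arbitrary rational constraints cannot be allowed, since some Coxeter groups contain $F_2\times F_2$, and hence finitely generated subgroups with undecidable membership problem \cite{Mihailova}.

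The proof of Theorem~\ref{thm:main} is completed at the end of Section~\ref{sec:walls}. It is a reduction to the following result.

\begin{theorem}\label{thm:traces}
Fix $\Sigma$ and $Q$. Given a finite sorted alphabet $\cA$ and a system of twisted equations, there is a small program whose outputs represent exactly the solutions in $M(\cA)$.
\end{theorem}

Three lemmas are needed. Call a system \emph{typed} if the content of each variable is prescribed; that content is the \emph{type} of the variable. The \emph{rank} of the system is the largest size of a type.

\begin{lemma}\label{lem:triangular}
Let $n\ge1$. The solution set of a typed system of rank at most $n$ is obtained by the operations of Lemma~\ref{lem:programs}(i) from those of typed systems of polynomial size and rank at most $n$ in which every type of size $n$ is connected, and every equation has one of the forms
\[ X=a\quad(a\in\cA),\qquad X=\theta Y,\qquad X=YZ, \]
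with the same content on both sides.
\end{lemma}
\begin{proof}
If the type of $X$ has components $\Delta_1,\ldots,\Delta_r$ with $r\ge2$, replace $X$ by a product of variables of those types. Next introduce a variable for each occurrence of a letter or a symbol $\theta X$, so that each original equation equates two products of variables; an empty side is a variable of empty type. Apply Levi's lemma, taking the union over the permitted types of the $z_{ij}$. Finally introduce variables for partial products. Each type introduced after the first step is a singleton or lies in a translate of an earlier type. So the types of size $n$ are connected.
\end{proof}

A \emph{step} is a non-empty set of letters in which any two letters have independent sorts. The steps form a $\Theta$-alphabet $\cC$, of size polynomial in $|\cA|$. A step represents the product of its letters. For a position $i$ of a trace $u$, put
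\[ e_u(i)=|\{j:j<i\}|-|\{j:j>i\}|. \]
If $i<j$ then $e_u(i)<e_u(j)$. So the level sets of $e_u$, in increasing order, spell a word $\nu(u)\in\cC^*$ that represents $u$. We have $\nu(\theta u)=\theta\nu(u)$ for all $\theta\in\Theta$.

Let $\Delta$ be a connected set of $n\ge2$ sorts. Among words of steps with content in $\Delta$, call a word \emph{full} if its content is $\Delta$, and let $\|z\|$ be the largest number of disjoint full factors of $z$. A single step is not full. By repeatedly removing the shortest full prefix, we see that $z$ is a product of at most $2\|z\|+1$ words that are not full.

\begin{lemma}\label{lem:slices}
Let $u=vw$ be a trace with content $\Delta$. Then
\[ \nu(v)=v_0v_1,\qquad \nu(w)=w_1w_0,\qquad \nu(u)=v_0mw_0, \]
where $\|v_1\|,\|w_1\|\le n$ and $\|m\|\le2n(4n+2)$. The word $v_0$ is empty unless $v$ has content $\Delta$, and likewise for $w_0$ and $w$.
\end{lemma}
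\begin{proof}
Let $v_1$ be the shortest suffix of $\nu(v)$ with $\|v_1\|=n$, or the whole word if there is no such suffix. Let $i$ be a position in $v_0$ and $j$ a position in $w$. Join their sorts by a path in $\Delta$, and pick its interior vertices from successive full factors of $v_1$. This shows that $i<j$. Hence $e_u(i)<e_u(j)$ and $e_u(i)=e_v(i)-|w|$. Every other position $i'$ of $v$ has $e_u(i')\ge e_v(i')-|w|$. So $\nu(u)$ begins with $v_0$. Define $w_0,w_1$ symmetrically. Then $\nu(u)=v_0mw_0$, where $m$ has the same positions as $v_1w_1$.

Take a closed walk of length at most $2n$ that visits all of $\Delta$. Choose one position from each of $\|m\|$ disjoint full factors of $m$, so that their sorts follow this walk repeatedly. These positions form a chain, and so occur in the same order in $v_1w_1$. Any $2n$ consecutive ones involve every sort of $\Delta$. Since $v_1w_1$ is a product of at most $4n+2$ words that are not full, the bound on $\|m\|$ follows.
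\end{proof}

A \emph{window} of a word is an occurrence of a minimal full factor. It has at least two steps. If $u$ has content $\Delta$, cut $\nu(u)$ after the first step and before the last step of every window. None of the resulting pieces is full. So they spell a word $b(u)$ over the infinite $\Theta$-alphabet $\cB$ of \emph{blocks}, that is, of non-empty words of steps that involve fewer than $n$ sorts. If $u$ involves fewer than $n$ sorts, let $b(u)$ be the single block $\nu(u)$, or the empty word if $u=1$. In both cases $b(\theta u)=\theta b(u)$.

\begin{lemma}\label{lem:blocks}
There is a constant $L=L(n)$ such that, if $u=vw$ has content $\Delta$, then
\[ b(v)=pr,\qquad b(w)=r'p',\qquad b(u)=ptp' \]
in $\cB^*$, with $|r|,|r'|,|t|\le L$. The word $p$ is empty unless $v$ has content $\Delta$, and likewise for $p'$ and $w$.
\end{lemma}
\begin{proof}
Suppose that a window starts in a factor $z$ that is not full. It extends beyond $z$, and by minimality its first step contains the last occurrence in $z$ of some sort. A step starts at most one window, so at most $n$ windows start in $z$. Similarly at most $n$ end there. Hence an arbitrary factor $z$ has at most $2n(2\|z\|+1)$ cuts in its interior.

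In the notation of Lemma~\ref{lem:slices}, write $v_0=v_2v_3$, where $v_3$ is the shortest full suffix of $v_0$, or all of $v_0$ if there is none. A window of $\nu(v)$ or $\nu(u)$ that meets $v_2$ lies within $v_0$, since otherwise it would properly contain $v_3$. So these two words have the same cuts immediately after steps of $v_2$. Let $p$ consist of the blocks that end at those cuts. Define $w_0=w_3w_2$ and $p'$ symmetrically. All the remaining cuts are interior to $v_3v_1$, $w_1w_3$ or $v_3mw_3$, and on these words $\|\cdot\|$ is bounded in terms of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traces}]
By taking a union we may assume that the system is typed. We use induction on a bound $n\ge1$ for its rank, and first put it in the form given by Lemma~\ref{lem:triangular}. If $n=1$, the two sides of each equation involve at most one sort, so they are equal in $M(\cA)$ exactly when they are equal in $\cA^*$. We apply Proposition~\ref{prop:DE} and filter by content.

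Let $n\ge2$. Call a variable \emph{large} if its type has size $n$, and an equation large if its left side is large. The other equations contain no large variables. A \emph{pattern} consists of a $\Theta$-alphabet $D$, with at most $3L|\Theta|$ letters per equation, an equivariant assignment of a content of size less than $n$ to each letter of $D$, and words $r,r',t\in D^*$ of length at most $L$ for each large equation $X=YZ$. To a pattern we attach two systems with no variables in common.

The \emph{word system} is over $(\cC\sqcup D)^*$. It has a variable $X'$ for each large variable $X$, required to have the same content. For each large equation $X=\theta Y$ it contains $X'=\theta Y'$. For each large equation $X=YZ$ it has new variables $P,P'$ and the equation $X'=PtP'$. It also contains $Y'=Pr$ if $Y$ is large and $P=1$ otherwise, and $Z'=r'P'$ if $Z$ is large and $P'=1$ otherwise.

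The \emph{trace system} is over $M(\cA)$. It retains the variables and equations that are not large. For each $d\in D$ it has a variable $T_d$, whose type is the content of $d$, and the equations $T_{\theta d}=\theta T_d$. Write $T_{d_1\cdots d_k}=T_{d_1}\cdots T_{d_k}$. For each large equation $X=YZ$ it contains $T_t=T_rT_{r'}$, together with $Y=T_r$ if $Y$ is not large, and $Z=T_{r'}$ if $Z$ is not large. Its rank is less than $n$.

A solution $\tau$ of the trace system defines an equivariant homomorphism $(\cC\sqcup D)^*\to M(\cA)$, which evaluates steps and sends $d$ to $\tau(T_d)$. Apply it to a solution of the word system to obtain values for the large variables. Together with $\tau$, these solve the original system.

Every solution $\sigma$ arises in this way. To see this, apply Lemma~\ref{lem:blocks} to each large equation $X=YZ$, and let $D\subset\cB$ be the union of the orbits of the blocks in the words $r,r',t$. Give $T_d$ the value represented by $d$. By cancellation, $t$ and $rr'$ represent the same trace, so we obtain a solution of the trace system. Let $f:\cB^*\to(\cC\sqcup D)^*$ fix the letters of $D$ and spell out every other block as a word of steps. This homomorphism is equivariant. Hence $X'=f(b(\sigma(X)))$, $P=f(p)$, $P'=f(p')$ is a solution of the word system, and the two solutions combine to give $\sigma$.

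Proposition~\ref{prop:DE}, followed by filtering, gives a small program for the word system, and induction gives one for the trace system. We substitute the second into the first, write each step in a fixed order, and take the union over patterns. Sizes grow polynomially at each stage, and the depth of the induction is bounded by the constant $|\Sigma|$. So the resulting program is small.
\end{proof}

\section{Walls and affine subsystems}\label{sec:walls}

All constants in this section depend only on $(W,S)$, unless we say otherwise. We begin with the form of the theorem of \cite{HW} that we need.

\begin{lemma}\label{lem:colours}
There are an integer $p\ge1$, a finite $W$-set $\Gamma$ of \emph{colours} with an invariant independence relation, and an equivariant colouring of the walls, with the following properties.
\begin{itemize}
\item[(i)] Crossing walls have independent colours.
\item[(ii)] Distinct walls adjacent to a common vertex have distinct colours, and they cross if those colours are independent.
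\item[(iii)] Along an arithmetic progression of roots, the colours repeat with period $p$.
\end{itemize}
\end{lemma}
\begin{proof}
The algebraic integers $2B(\alpha_s,\alpha_t)$ generate a ring $O$ that is free of finite rank over $\Z$. The module $\Lambda=\bigoplus_s O\alpha_s$ is $W$-invariant and contains $\Phi$, and $2B$ takes values in $O$ on it. Consider the pairs of roots $\alpha\ne\pm\beta$ whose walls are as in Proposition~\ref{prop:known}(iii). Choose $p$ so that $\alpha\pm\beta\notin p\Lambda$ for all these pairs, and so that the finite set consisting of $\pm2$ and their values $2B(\alpha,\beta)$ injects into $O/pO$.

Colour each wall by its image modulo $p\Lambda$. Call two colours independent if they are the colours of two crossing walls. If walls $\alpha,\beta$ are equal or adjacent to a common vertex, and have independent colours, then $2B(\alpha,\beta)$ is congruent to the value for a crossing pair. It therefore equals that value, and the walls cross. This proves irreflexivity and the second half of (ii). The rest is immediate.
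\end{proof}

Let $W_0$ be the kernel of the action on $\Gamma$, and write $w\mapsto\bar w$ for the map onto $Q=W/W_0$. Regard $\Gamma$ as a sorted alphabet in which each colour is its own sort. Let $A$ be the right-angled Coxeter group obtained from $M(\Gamma)$ by imposing $a^2=1$ for $a\in\Gamma$; thus $\iota g$ represents the inverse of $g$.

For a vertex $x$, let $x\cdot a$ be its neighbour across the adjacent wall of colour $a$, or $x$ itself if there is no such wall. Let $a,a'$ be independent. If both occur at $x$, their walls span a square. If only $a$ occurs at $x$, then $a'$ does not occur at $x\cdot a$, for the same reason. So in all cases $x\cdot aa'=x\cdot a'a$, and we have a right action of $A$ on the vertices. It satisfies
\begin{equation}\label{eq:equivariant}
w(x\cdot g)=(wx)\cdot(\bar wg).
\end{equation}
If $g_w$ is the colour word of a geodesic from $o$ to $wo$, then $w\mapsto(g_w,\bar w)$ is the embedding of $W$ in $A\rtimes Q$ described in the introduction. Our next aim is to recognise enough of the words $g_w$ by a finite automaton.

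Fix $0<\varepsilon\le1/2$ such that all non-zero values of $|B|$ on pairs of roots are at least $\varepsilon$. The \emph{height} $\hgt$ of a vector is the sum of its coefficients. A positive root $\alpha$ has $B(\alpha,\alpha_s)>0$ for some $s$. Unless $\alpha=\alpha_s$, the root $s\alpha$ is positive, and is obtained by decreasing one coefficient by at least $2\varepsilon$. Repeating this, we find that the non-zero coefficients of $\alpha$ are at least $2\varepsilon$, and that
\begin{equation}\label{eq:height}
\alpha=w\alpha_s\quad\text{for some $w,s$ with}\quad \hgt\alpha\ge2\varepsilon(\ell(w)+1).
\end{equation}

Let $J\subseteq S$ be of irreducible affine type, $\widetilde A_1$ included. On the span of $\Phi_J$ the form is positive semidefinite, and its radical is spanned by a vector $\delta$ with positive coefficients \cite[Section 6.5]{Humphreys}. Let $J^\perp$ consist of the elements of $S\setminus J$ that commute with $J$. Then $B(\alpha_s,\delta)\le0$ for all $s$, with equality exactly on $J\cup J^\perp$. So we can scale $\delta$ to ensure that
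\begin{equation}\label{eq:delta}
B(\alpha,\delta)\le-1\quad\text{for all }\alpha\in\Phi^+\setminus(\Phi_J\cup\Phi_{J^\perp}).
\end{equation}
An \emph{affine subsystem} is a set $\Psi=w\Phi_J$ with $J$ as above. The roots orthogonal to it form $\Psi^\perp=w\Phi_{J^\perp}$, and those orthogonal to $w\delta$ form $\Psi\cup\Psi^\perp$.

The walls of $\Phi_J$ are the reflecting hyperplanes of an affine Weyl group acting on a Euclidean space $\mathbb E$, and chambers restrict to its alcoves. They fall into $k\le\kappa$ parallel \emph{classes}. Walls in different classes cross, and each class is an arithmetic progression $\pm(\beta+jc\delta)$, $j\in\Z$, with $c>0$. Fix an integer $K\ge1$ with $Kc\ge2$ for all $J$ and all classes.

Let $h_\Psi(x)$ be the least number of walls of $\Psi$ that separate the vertex $x$ from a chamber. Call $x$ \emph{$R$-shallow} if $h_\Psi(x)\le R$ for every affine subsystem $\Psi$.

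\begin{proposition}\label{prop:shallow}
For each $R$, the $R$-shallow vertices lie within a bounded distance of the set of chambers, and hence in finitely many $W$-orbits.
\end{proposition}
\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. For a vertex $x$, let $\lambda(x)=\sum_s\lambda_s\alpha_s$ be the sum of the roots in $N(x)$. Antichains in $N(x)$ have size at most $\kappa$, so there is a chain $\beta_1<\cdots<\beta_l$ with $l\ge|N(x)|/\kappa$. If $\beta_j=w\alpha_s$, then $ws$ lies in $H(-\beta_i)$ for all $i\le j$, and so $\ell(w)+1\ge j$. By \eqref{eq:height}, $\hgt\lambda\ge\varepsilon l^2$. With \eqref{eq:interval} this gives
\[ B(\lambda,\lambda)\ge-|N(x)|^2\ge-(\kappa^2/\varepsilon)\hgt\lambda. \]
Since $s$ permutes $\Phi^+\setminus\{\alpha_s\}$, we have $\lambda(sx)=s\lambda+\alpha_s=\lambda+2\mu_s\alpha_s$, where $\mu_s=\frac12-B(\lambda,\alpha_s)$. By \eqref{eq:height}, each orbit contains a vertex that minimises $\hgt\lambda$. For that vertex all the $\mu_s$ are non-negative, and
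\begin{equation}\label{eq:mu}
\sum_s\lambda_s\mu_s=\tfrac12\hgt\lambda-B(\lambda,\lambda)\le(\tfrac12+\kappa^2/\varepsilon)\hgt\lambda.
\end{equation}

Suppose that $x_1,x_2,\ldots$ are $R$-shallow vertices whose distances from the chambers tend to infinity. We may assume that each is minimal in its orbit, and that $\lambda(x_n)/\hgt\lambda(x_n)$ converges to a vector $\xi$. Let $J$ be a component of the support of $\xi$ in the Coxeter graph. For $s\in J$, \eqref{eq:mu} shows that $B(\lambda(x_n),\alpha_s)$ is bounded. Since the heights tend to infinity, $B(\xi,\alpha_s)=0$. Hence, for $v=\sum_{s\in J}c_s\xi_s\alpha_s$,
\[ B(v,v)=-\tfrac12\sum_{s,t\in J}\xi_s\xi_tB(\alpha_s,\alpha_t)(c_s-c_t)^2\ge0. \]
So the form on $J$ is positive semidefinite and degenerate, and $J$ has irreducible affine type.

Now $B(\lambda(x_n),\delta)$ is bounded. By \eqref{eq:delta}, only boundedly many roots of $N(x_n)$ lie outside $\Phi_J\cup\Phi_{J^\perp}$. By shallowness there is $u_n\in W_J$ such that $u_no$ and $x_n$ differ on at most $R$ walls of $\Phi_J$. The set $x_n\cap\Phi_{J^\perp}$ is an $R$-shallow vertex for $W_{J^\perp}$. So by induction there is $v_n\in W_{J^\perp}$ such that $v_no$ and $x_n$ differ on boundedly many walls of $\Phi_{J^\perp}$. Since $N(u_nv_no)=N(u_no)\cup N(v_no)$, the distance from $x_n$ to $u_nv_no$ is bounded, a contradiction.
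\end{proof}

\begin{lemma}\label{lem:transducer}
For each $R$ there is a deterministic finite transducer from $\Gamma^*$ to $S^*$ with the following properties.
\begin{itemize}
\item[(i)] If it accepts $g$ with output $u$, then $o\cdot g=uo$.
\item[(ii)] It accepts the colour word of every geodesic from $o$ to a chamber whose vertices are all $R$-shallow, and its output is then reduced.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cF$ be the set of $R$-shallow vertices that contain all the simple roots. We claim that $\cF$ is finite. If not, Proposition~\ref{prop:shallow} gives a vertex $z$ and distinct non-trivial elements $c_1,c_2,\ldots$ of $W$ with $c_nz\in\cF$. Choose these so that the set $J$ of those $s$ for which every $c_n$ fixes $\alpha_s$ is as large as possible. For each $n$ there is $r\in S\setminus J$ such that $c_n^{-1}\alpha_r$ is negative. This root belongs to $z$, which contains only finitely many negative roots. So, on passing to a subsequence, both $r$ and $c_n^{-1}\alpha_r$ are constant. The vertex $c_1z$ and the elements $c_nc_1^{-1}$, $n\ge2$, now contradict the choice of $J$.

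The transducer has states $\cF\times Q$, starts at $(o,1)$, and accepts at the states $(o,q)$. On reading $a$ in state $(z,q)$, it first replaces $z$ by $z\cdot(q^{-1}a)$. Then, as long as $N(z)$ contains a simple root, it takes the first such $\alpha_s$ in a fixed order, emits $s$, and replaces $(z,q)$ by $(sz,q\bar s)$. Each emission decreases $|N(z)|$ by one. If the resulting vertex is not in $\cF$, the input is rejected.

By \eqref{eq:equivariant}, after reading $g$ and emitting $u$ we have $o\cdot g=uz$ and $q=\bar u$. This proves (i). In (ii) no rejection occurs, because shallowness is $W$-invariant. The last vertex $z$ is a chamber containing all the simple roots, so $z=o$. Finally, the number of letters emitted plus $|N(z)|$ never exceeds the number read. As the input has length $\ell(u)$, the output is reduced.
\end{proof}

Commuting the letters of a colour word can destroy shallowness. To prevent this we group together certain walls. For an interval $I$ and an affine subsystem $\Psi$, the roots of $I$ in each class of $\Psi$ form a chain of consecutive terms of a progression. Delete the first $K$ and the last $K$ roots from each of these chains. If what remains of $I\cap\Psi$ is non-empty, we call it the \emph{$\Psi$-core} of $I$. The subsystem $\Psi$ is regarded as part of the data of the core.

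\begin{lemma}\label{lem:cores}
Let $C$ be the $\Psi$-core of $I$, and let $\beta\in C$ and $\gamma\in I$.
\begin{itemize}
\item[(i)] If $\gamma\notin\Psi\cup\Psi^\perp$, then $B(\gamma,\beta)>1$, and $\gamma$ lies above all of $C$ or below all of $C$.
\item[(ii)] If $\gamma$ lies between two roots of $I\cap\Psi$, then it belongs to their class in $\Psi$.
\item[(iii)] If $\gamma\ne\beta$ and both lie in one class of an affine subsystem $\Psi'$, then $\Psi'=\Psi$.
\item[(iv)] If $C'$ is the $\Psi'$-core of $I$ and $\Psi'\ne\Psi$, then $C\cap C'=\emptyset$. If some root of $C$ is below some root of $C'$, then all of $C$ is below all of $C'$.
\end{itemize}
\end{lemma}
\begin{proof}
After translating, we may assume that $\Psi=\Phi_J$.

(i) The roots $\beta\pm Kc\delta$ belong to $I$, and $|B(\gamma,\delta)|\ge1$ by \eqref{eq:delta}. So \eqref{eq:interval} gives $B(\gamma,\beta)>Kc-1\ge1$, and $\gamma$ is comparable with $\beta$. Now $W_J$ meets both sides of $\beta$ and only one side of $\gamma$. So $\beta<\gamma$ if $W_J\subseteq H(\gamma)$, and $\gamma<\beta$ otherwise. This condition does not depend on $\beta$.

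(ii) Here $W_J$ meets both sides of $\gamma$, so $\gamma\in\Psi$. Comparable roots of $\Psi$ lie in one class.

(iii) We have $B(\gamma,\beta)=1$, so $\gamma\in\Psi$ by (i). Then $\gamma-\beta$ spans the radicals of both subsystems, and hence $\Psi'\subseteq\Psi\cup\Psi^\perp$. Since $\Psi'$ is irreducible and meets $\Psi$, it lies in $\Psi$. The reverse inclusion follows in the same way.

(iv) A root of $C'$ has a neighbour in $I$ in its class of $\Psi'$, so disjointness follows from (iii). Suppose that $\beta<\beta'\in C'$. Then $\beta'\notin\Psi^\perp$, and $\beta'\notin\Psi$ by (iii) applied to $C'$. By (i), all of $C$ is below $\beta'$. Now repeat the argument with the roles of the cores exchanged.
\end{proof}

The \emph{parts} of $I$ are its cores and the remaining single roots. An ordering of the parts is \emph{compatible} if $\alpha<\beta$ implies that the part of $\alpha$ is no later than that of $\beta$. Such an ordering exists. For otherwise there would be a cycle of parts, each containing a root below some root of the next. The cycle would contain a core. It could not contain just one, by (ii), nor more than one, by (iv).

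Take the non-empty subsets of $\Gamma$ as a new set of sorts, two being independent if every colour in one is independent of every colour in the other. Let $\cE$ be the alphabet, possibly infinite, whose letters are the colours and the $W_0$-orbits of cores. The sort of a letter is its set of colours. The group $Q$ acts on $\cE$, and $\iota$ acts by negating the roots of a core.

A compatible ordering of the parts of $I$ spells an element $\widehat I$ of $M(\cE)$. Any two compatible orderings differ by interchanges of consecutive parts whose walls cross, so $\widehat I$ is well defined. We have $\widehat{wI}=\bar w\widehat I$ and $\widehat{-I}=\iota\widehat I$. A \emph{listing} of a core is a linear extension of its order. The colour words of all its listings represent one element of $M(\Gamma)$, its \emph{label}. A colour is its own label.

\begin{lemma}\label{lem:broken}
Let $y$ lie on a geodesic from $x$ to $z$, and put $I=I(x,z)$, $I_1=I(x,y)$ and $I_2=I(y,z)$. Then, in $M(\cE)$,
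\[ \widehat I=y_0d_1y_1\cdots d_my_m,\qquad \widehat{I_1}\widehat{I_2}=y_0r_1y_1\cdots r_my_m, \]
where $m\le3\kappa^2$, each $d_j$ is the letter of a core, and $r_j$ is a word of length at most $2+2K\kappa$ with the same label as $d_j$.
\end{lemma}
\begin{proof}
We have $I=I_1\sqcup I_2$, and no root of $I_2$ is below a root of $I_1$. The $\Psi$-cores of $I_1$ and $I_2$ lie in that of $I$, and together they omit at most $2K$ of its roots from each class. So the parts of $I_1$ and $I_2$ refine those of $I$, and each core of $I$ is a union of at most $2+2K\kappa$ of them.

Call a core of $I$ \emph{broken} if it is not a core of $I_1$ or $I_2$. In a compatible ordering for $I$, replace each broken core by the smaller parts it contains, taken in their order in a compatible ordering for $I_1$ followed by one for $I_2$. The result is a compatible ordering of the finer partition, and so spells $\widehat{I_1}\widehat{I_2}$. It remains to count the broken cores.

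By Lemma~\ref{lem:cores}(iv) the cores of $I$ are partially ordered, and antichains have size at most $\kappa$. The cores that meet both $I_1$ and $I_2$ form an antichain. A broken $\Psi$-core $C\subseteq I_1$ contains a root $\beta$ whose class contains a root $\gamma\in I_2$. Suppose that $C<C'$ are two such cores, with data $\Psi',\beta',\gamma'$ for $C'$. Then $\gamma$ is not below $\beta'$, which lies in $I_1$. Nor is $\beta<\beta'<\gamma$ possible, by Lemma~\ref{lem:cores}(ii) and (iii). So $\gamma$ crosses $\beta'$. By Lemma~\ref{lem:cores}(i), $\gamma\in\Psi'\cup\Psi'^\perp$, so $B(\gamma,\gamma')=B(\gamma,\beta')$ and $\gamma$ crosses $\gamma'$. Thus chains of broken cores in $I_1$ have size at most $\kappa$, and there are at most $\kappa^2$ such cores. The same holds for $I_2$.
\end{proof}

We need two ways of listing a core. The first is equivariant. If the core has $n_i$ roots in class $i$, give the $j$th of them the \emph{time} $(2j-1)/(2n_i)$. A listing is \emph{proportional} if times never decrease along it. The colours of the roots with a given time form a step, and these steps, in order of time, form the \emph{step word} of the core. The step word depends $\Theta$-equivariantly on the letter of $\cE$.

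The second is arithmetical. A \emph{template} is a set of words $\{t_1^{e_1}\cdots t_r^{e_r}t_0:e_j\in\N\}$, with $t_0,\ldots,t_r\in\Gamma^*$ fixed. Let $\omega_i$ be the colour word of $p$ consecutive walls of class $i$, read in the direction of the core and starting at its first root in that class (or anywhere, if $n_i=0$). For $\mathbf m\in\N^k$, let $\omega(\mathbf m)$ be the concatenation over $i$ of the prefixes of length $m_i$ of $\omega_i\omega_i\cdots$. By Lemma~\ref{lem:colours}, the $\omega_i$ have independent contents, and the label of the core is $\omega(\mathbf n)$, where $\mathbf n=(n_i)$. Only finitely many tuples $\omega=(\omega_i)$ occur.

Call a listing of a $\Psi$-core $C$ \emph{$R$-straight} if the following holds: whenever $C$ is the $\Psi$-core of an interval between two chambers, each geodesic between them that crosses $C$ in the listed order has $h_\Psi\le R$ at all its vertices.

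\begin{lemma}\label{lem:straight}
There are a constant $R\ge2K\kappa$ and a finite set of templates such that every proportional listing of a core is $R$-straight, and every core has an $R$-straight listing whose colour word belongs to one of the templates.
\end{lemma}
\begin{proof}
Let $C$ be a $\Psi$-core. Choose affine functions $f_1,\ldots,f_k$ on the Euclidean space $\mathbb E$ of $\Psi$ such that the walls of class $i$ are the integer level sets of $f_i$, and $C$ is crossed in the increasing direction. Let $\Pi\le\R^k$ be the image of the linear part of $(f_1,\ldots,f_k)$. It is a rational subspace, being spanned by the images of the translations in the affine Weyl group. There are finitely many possibilities for it.

Each vertex selects a strip $j<f_i<j+1$ in each class, and we take $j+\frac12$ as its $i$th coordinate. We use the supremum norm. The coordinates of an alcove are within $\frac12$ of the image of any point in its closure. So the difference between the coordinates of two chambers is within $1$ of $\Pi$. Conversely, if the difference between the coordinates of a vertex $y$ and a chamber is within $\rho$ of $\Pi$, then $h_\Psi(y)\le\kappa(\rho+1)$.

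An interval with $\Psi$-core $C$ has at most $2K$ other roots in each class. So if $\mathbf n$ is not within $2K+1$ of $\Pi$, then $C$ is not a core of an interval between chambers, and every listing is straight. In that case we use the template $\omega_1^{e_1}\cdots\omega_k^{e_k}\omega(\mathbf n_0)$, where $\mathbf n_0$ is the remainder of $\mathbf n$ modulo $p$.

Suppose that $\mathbf n$ is within $2K+1$ of $\Pi$. It is enough to show that, for each prefix of the listing, the vector that counts its roots in each class is a bounded distance from $\Pi$. For a proportional listing that vector is within $1$ of $t\mathbf n$ for some $t\in[0,1]$, as required.

The integer points within $2K+1$ of $\Pi$ lie in finitely many cosets of $\Pi\cap(p\Z)^k$. By Dickson's lemma, the non-negative points of each coset have finitely many minimal elements, and the monoid $\Pi\cap(p\N)^k$ is generated by its finitely many minimal non-zero elements $\mathbf m_1,\ldots,\mathbf m_r$. So $\mathbf n=\sum_je_j\mathbf m_j+\mathbf n_0$, with $e_j\in\N$ and $\mathbf n_0$ in a fixed finite subset of $\N^k$. By periodicity,
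\[ \omega(\mathbf m_1)^{e_1}\cdots\omega(\mathbf m_r)^{e_r}\omega(\mathbf n_0) \]
is the colour word of a listing of $C$, and its prefixes have the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An element of $W$ has only finitely many reduced words, so (ii) follows from (i) and Lemma~\ref{lem:programs}. We prove (i).

Singletons are geodesically regular. So, after introducing variables for constants, inverses and partial products, we may assume that the system consists of equations $XY=Z$ and regular constraints. By taking a union, we may also prescribe the image $q_X\in Q$ of each variable $X$. For each equation $XY=Z$ we introduce variables $P_1,P_2,P_3$ and the twisted equations
\begin{equation}\label{eq:tripod}
X=P_1P_2,\qquad q_XY=(\iota P_2)P_3,\qquad Z=P_1P_3.
\end{equation}

\emph{Patterns.} A pattern now consists of a sorted alphabet $D$, whose sorts are non-empty subsets of $\Gamma$, together with the following data. For each of the equations \eqref{eq:tripod} there are letters $d_1,\ldots,d_m\in D$ and words $r_1,\ldots,r_m$ over $D\sqcup\Gamma$, within the bounds of Lemma~\ref{lem:broken}, and $D$ is the union of the orbits of its letters that occur here. For each $d\in D$ there is a template from Lemma~\ref{lem:straight}. Finally, there is one of the tuples $\omega$ for each of the relations
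\begin{equation}\label{eq:relations}
\tau(d_j)=\tau(r_j),\qquad\tau(\theta d)=\theta\tau(d)\quad(d\in D,\ \theta\in\Theta).
\end{equation}
Here $\tau:D\to\Gamma^*$ is an unknown substitution, which fixes colours. A pattern has polynomial size.

Let $L_\omega$ be the set of words that represent some $\omega(\mathbf m)$ in $M(\Gamma)$. Its words are those that use only letters of the $\omega_i$ and whose projection to the letters of each $\omega_i$ is a prefix of a power of $\omega_i$. So it is regular, and two of its words with the same number of occurrences of each colour are equal in $M(\Gamma)$.

Call $\tau$ \emph{admissible} if each $\tau(d)$ belongs to its template and uses only colours from the sort of $d$, and the two sides of each relation \eqref{eq:relations} belong to the assigned $L_\omega$ and have the same number of occurrences of each colour. The relations then hold in $M(\Gamma)$. The counting conditions are linear equations in the exponents of the templates, that is, word equations over one letter. The other conditions are regular. So Proposition~\ref{prop:DE} and Lemma~\ref{lem:programs} give a small program whose outputs are exactly the admissible substitutions.

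\emph{The program.} Let $\cA$ consist of $D$ and the pairs $(c,\Delta)$, where $c$ is a step of colours and $c\subseteq\Delta\subseteq\Gamma$. The pair $(c,\Delta)$ has sort $\Delta$, and we identify a colour $a$ with $(\{a\},\{a\})$. Replace each equation $U=U'U''$ in \eqref{eq:tripod} by the two equations
\begin{equation}\label{eq:lifted}
U=Y_0d_1Y_1\cdots d_mY_m,\qquad U'U''=Y_0r_1Y_1\cdots r_mY_m,
\end{equation}
with new variables $Y_j$. The sorts and the group $Q$ depend only on $(W,S)$, so Theorem~\ref{thm:traces} gives a small program for this system over $M(\cA)$.

Substitute an admissible $\tau$ for the letters of $D$, and replace each $(c,\Delta)$ by the colours of $c$ in a fixed order. This gives a word $g_X\in\Gamma^*$ for each variable $X$ of the system over $W$. Apply the transducer of Lemma~\ref{lem:transducer}, with $R$ as in Lemma~\ref{lem:straight}, to obtain words $u_X\in S^*$. Keep the tuples in which each $u_X$ is reduced, has image $q_X$ in $Q$, and satisfies its constraints. Finally take the union over all patterns. By Lemma~\ref{lem:programs} the resulting program is small.

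\emph{Every output is a solution.} The substitution just described induces an equivariant homomorphism $M(\cA)\to M(\Gamma)$, under which $d_j$ and $r_j$ have the same image. So it turns a solution of \eqref{eq:lifted} into a solution of \eqref{eq:tripod} in $M(\Gamma)$. For each equation $XY=Z$ it follows that $g_X\,(q_Xg_Y)=g_Z$ in $A$. By \eqref{eq:equivariant} and Lemma~\ref{lem:transducer}(i),
\[ u_Xu_Yo=u_X(o\cdot g_Y)=(u_Xo)\cdot(q_Xg_Y)=o\cdot g_Z=u_Zo. \]
Hence $u_Xu_Y=u_Z$ in $W$.

\emph{Every solution is represented.} Let $(w_X)$ be a solution with $\bar w_X=q_X$, and assign to $X$ the interval $I_X=I(o,w_Xo)$. For an equation $XY=Z$, let $y$ be the median of $o$, $w_Xo$ and $w_Zo$. Assign to $P_1,P_2,P_3$ the intervals $I(o,y)$, $I(y,w_Xo)$ and $I(y,w_Zo)$. Since $w_XI_Y=I(w_Xo,w_Zo)$, each equation in \eqref{eq:tripod} describes an interval divided at $y$.

Apply Lemma~\ref{lem:broken} to each of these divisions. Let $D\subset\cE$ be the union of the $\Theta$-orbits of the letters of cores that occur among the $d_j$ and in the $r_j$. For $d\in D$, let $\tau(d)$ be the colour word of an $R$-straight listing that belongs to a template. Both sides of each relation \eqref{eq:relations} then represent the label of one core, and we assign to the relation a tuple $\omega$ for that core. This defines a pattern for which $\tau$ is admissible.

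Define $f:M(\cE)\to M(\cA)$ to fix colours and letters of $D$, and to send any other letter, with sort $\Delta$ and step word $c_1\cdots c_l$, to $(c_1,\Delta)\cdots(c_l,\Delta)$. This is an equivariant homomorphism. So \eqref{eq:lifted} has a solution in which each $X$ takes the value $f(\widehat{I_X})$, and the program from Theorem~\ref{thm:traces} has an output that represents it.

One word for $f(\widehat{I_X})$ comes from a compatible ordering of the parts of $I_X$. After substitution it becomes the colour word of a geodesic from $o$ to $w_Xo$ that crosses every core in an $R$-straight order. The word that is actually output differs from this one by interchanges of consecutive letters of independent sorts. By Lemma~\ref{lem:colours}(ii), these move the geodesic across squares. They never change the order within a core, because all the letters that come from one core have the same sort. So $g_X$ is again the colour word of a geodesic from $o$ to $w_Xo$ that crosses every core in an $R$-straight order.

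If $I_X$ has a $\Psi$-core, then $h_\Psi\le R$ along this geodesic. If it has none, then $|I_X\cap\Psi|\le2K\kappa\le R$, and the same bound holds. So all its vertices are $R$-shallow. By Lemma~\ref{lem:transducer}(ii), the transducer accepts $g_X$ and emits a reduced word for $w_X$. The resulting tuple passes the final filter, and so is an output.
\end{proof}

\end{document}
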